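\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{thm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp support conditions for superradiant instabilities\\ on Kerr spacetimes and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
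Moschidis showed that the wave equation on a subextremal Kerr spacetime acquires real and exponentially growing modes after the addition of a suitable non-negative potential, supported in a wide shell far from the black hole. We determine exactly which shells carry such a potential. For $0<|a|\le M$, a shell $\{r_1<r<r_2\}$ does so if and only if the stationary Killing field or the Hawking Killing field is spacelike somewhere in it. In every other shell, mode stability survives all non-negative stationary and axisymmetric potentials, of any size, and also deformations of the metric which keep the two fields causal.

The same criterion governs conformal deformations of the metric. This yields unstable spacetimes which have the null geodesics of Kerr and coincide with Kerr outside a thin shell, answering a question of Moschidis. Finally, for $0<|a|<M$, we show that the potential need not surround the black hole: any solid torus, however thin, on which one of the two fields is spacelike carries a destabilising non-negative potential.
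\end{abstract}

\tableofcontents

\section{Introduction}

The exterior of a Kerr black hole with mass $M$ and rotation parameter $a$, $0<|a|\le M$, is the manifold $\R\times\Sigma$, $\Sigma=(r_+,\infty)\times\mathbb S^2$, with the metric
\[
g=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\sin^2\theta}{\rho^2}\big((r^2+a^2)d\varphi-a\,dt\big)^2+\rho^2\Big(\frac{dr^2}{\Delta}+d\theta^2\Big).
\]
Here $\rho^2=r^2+a^2\cos^2\theta$, $\Delta=(r-r_+)(r-r_-)$ and $r_\pm=M\pm\sqrt{M^2-a^2}$. After reversing $\varphi$, we may assume that $a>0$. The vector fields $T=\partial_t$ and $\Phi=\partial_\varphi$ are Killing, and the event horizon is generated by the Hawking field
\[
K=T+\Omega_H\Phi,\qquad \Omega_H=\frac a{2Mr_+}.
\]
The field $T$ is spacelike in the ergoregion, and $K$ is spacelike beyond the so-called speed-of-light surface.

Although no Killing field is causal everywhere, the equation $\square_g\psi=0$ has no exponentially growing modes (Whiting \cite{Wh}) and no real modes (Shlapentokh-Rothman \cite{SR2}) when $a<M$. Teixeira da Costa \cite{TdC} treated the case $a=M$, and Petersen and Vasy \cite{PV} recently gave another proof of real mode stability. These results underlie the decay estimates of \cite{DRSR}. They fail for the Klein--Gordon equation \cite{SR1}.

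In \cite{Mo}, Moschidis proved that they also fail for
\begin{equation}\label{eq:V}
\square_g\psi-V\psi=0
\end{equation}
with a suitable \emph{admissible} potential $V$. By this we mean that $V$ is smooth, non-negative, invariant under $T$ and $\Phi$, and compactly supported in $\Sigma$. His theorem holds for $0<a<M$, and it places $V$ in a shell $\{r_0\le r\le r_0+C\}$ with both $r_0$ and $C$ large. This leaves open where an admissible potential can destabilise the black hole, and whether there is any region where it cannot. We answer these questions completely for shells, and to a large extent for general sets.

\subsection{Theorem 1: A sharp condition on the support of the potential}

Set
\begin{equation}\label{eq:rL}
r_L=\frac{r_+}2\Big(\sqrt{1+\frac{8M}{r_-}}-1\Big).
\end{equation}
This is the equatorial radius of the speed-of-light surface. That of the ergosurface is $2M$.

\begin{thm}{1}[short version]
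Let $0<a\le M$ and $r_+\le r_1<r_2\le\infty$, and let $\mathcal S=\{r_1<r<r_2\}$. The following are equivalent.
\begin{enumerate}
\item For some admissible $V$ supported in $\mathcal S$, equation \eqref{eq:V} has an exponentially growing mode.
\item For some admissible $V$ supported in $\mathcal S$, equation \eqref{eq:V} has a real mode.
\item $T$ or $K$ is spacelike somewhere in $\mathcal S$, that is, $r_1<2M$ or $r_2>r_L$.
\end{enumerate}
\end{thm}

Thus both largeness assumptions of \cite{Mo} can be dropped, the extremal case is included, and the resulting range is optimal. One has $r_L>2M$ exactly when $a^2<(2\sqrt2-2)M^2$, that is, for $a/M$ below about $0.91$. For faster rotation, every shell carries an instability. For slower rotation, mode stability holds for \emph{every} admissible potential supported in $\{2M\le r\le r_L\}$, with no assumption of smallness or separability.

The detailed version in Section \ref{sec:1} also prescribes the frequency of the mode. Our destabilising potentials are tall and narrow. We do not pursue the pointwise upper bound on $V$ which is obtained in \cite{Mo} for wide shells.

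\subsection{Theorem 2: An instability result for conformal deformations of the Kerr metric}

Two families of metrics with unstable wave equation are constructed in \cite{Mo}. The first agrees with Kerr outside a compact region of space, but has stably trapped null geodesics. The second has normally hyperbolic trapping, but requires $a\ll M$ and is only asymptotically conic. Moschidis asked whether the latter can be made asymptotically flat \cite[Section 6.1]{Mo}. The answer is yes.

\begin{thm}{2}[short version]
Let $0<a\le M$. A shell $\mathcal S$ satisfies the conditions of Theorem 1 if and only if there is a smooth function $\Xi(r)>0$, with $\Xi-1$ compactly supported in $\mathcal S$, such that $\square_{\Xi g}\psi=0$ has an exponentially growing mode. The same holds for real modes.
\end{thm}

The metric $\Xi g$ has the symmetries, the ergoregion and the unparametrised null geodesics of $g$. In particular, for $a<M$ its trapping is normally hyperbolic \cite{WZ,Dy}. Its wave equation separates, and it is exactly Kerr near the horizon and near infinity. Section \ref{sec:2} gives a necessary and sufficient condition at each real superradiant frequency.

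\subsection{Theorem 3: Potentials which do not surround the black hole}

A potential supported in a shell can act as a mirror. Our last result shows that no enclosing mirror is needed.

\begin{thm}{3}
Let $0<a<M$, and let $\cU\subset\Sigma$ be an open set invariant under $\Phi$.
\begin{enumerate}
\item Suppose that $T$ or $K$ is spacelike at some point of $\cU$. Then, for every sufficiently large $m$, there is an admissible $V$ supported in $\cU$ such that \eqref{eq:V} has an exponentially growing mode with azimuthal number $m$.
\item Suppose that $\overline{\cU}$ is a compact subset of $\Sigma$ on which $T$ and $K$ are timelike. Then there is an $m_0$, depending only on $\cU,M,a$, such that no admissible $V$ supported in $\cU$ produces a real or exponentially growing mode with $|m|\ge m_0$.
\end{enumerate}
\end{thm}

It is natural to expect that no mode at all exists when $T$ and $K$ are causal on $\cU$. We prove this when $\cU\subset\{2M\le r\le r_L\}$. For other sets, such as those which extend far along the axis, we prove only part 2, which leaves finitely many azimuthal numbers undecided.

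\subsection{Discussion of the role of the two Killing fields}

The two radii in Theorem 1 are familiar from the black hole bomb of Press and Teukolsky \cite{PT}. Duffy and Ottewill \cite{DO} observed that there is no growing mode inside a perfect mirror placed within the speed-of-light surface, and none outside a perfect mirror which encloses the ergoregion. The number \eqref{eq:rL} appears in Hod's lower bound for the radius of the mirror \cite{Hod}. Instabilities caused by matter around a Kerr black hole are also studied in the physics literature; see \cite{CCPS}.

A perfect mirror decouples its two sides, and on each side a single Killing field gives a positive energy. A finite potential does not decouple them. Indeed, the stability half of Theorem 1 contains the theorems of \cite{Wh,SR2} for the wave equation, in its range of $a$, as the case $V=0$.

Our proof rests on a sign condition for $\Re(\bar R R')$, where $R$ is a radial solution outgoing at one end. The closest earlier argument is in Hintz's proof of mode stability on Kerr--de Sitter \cite{Hi}. He uses two monotone currents to obtain opposite signs for this quantity at one interior radius. We need the signs on the whole classically forbidden interval, and so we use a different multiplier, which vanishes at the turning points. It comes from the work of Frankl \cite{Fr} and Protter \cite{Pr} on the Tricomi problem. On the side of instability, the matching of outgoing solutions by a degree argument follows \cite{Mo}.

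\subsection{Outline of the paper}

Sections \ref{sec:conv} and \ref{sec:kerr} fix the notation and recall the separation of variables. Theorems 1, 2 and 3 are proved in Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3} respectively.

\section{Conventions on constants and integrals}\label{sec:conv}

The letters $C$ and $c$ denote positive constants which may change from line to line. In estimates which display a dependence on $m$, they are independent of $m$ and of the angular index $l$. A prime denotes $d/dr$, and a dot denotes $d/dy=\Delta\,d/dr$, where $dy=dr/\Delta$.

Functions of $(r,\theta)$ are integrated against $\sin\theta\,dr\,d\theta$, and $\nabla u\cdot\nabla v=\Delta u_rv_r+u_\theta v_\theta$. The divergence $\operatorname{div}$, the outward conormal derivative $\partial_n$ and boundary integrals are normalised so that Green's formula holds. The pairing $\langle\cdot,\cdot\rangle$ is bilinear.

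\section{Basic properties of the Kerr spacetimes}\label{sec:kerr}

\subsection{The reduced operator and the Killing fields}

Let
\begin{equation}\label{eq:ansatz}
\psi=e^{-i\omega t+im\varphi}u(r,\theta).
\end{equation}
By complex conjugation, we may assume that $m\ge0$. Then $-\rho^2\square_g\psi=e^{-i\omega t+im\varphi}P_\omega u$, where
\[
P_\omega=-\operatorname{div}\nabla+Q_\omega,\qquad Q_\omega=\Big(\frac m{\sin\theta}-a\omega\sin\theta\Big)^2-\frac{k^2}\Delta,\qquad k=(r^2+a^2)\omega-am.
\]
For real $\Omega$, comparison with the metric gives
\begin{equation}\label{eq:Qg}
Q_{m\Omega}=-\frac{m^2\rho^2}{\Delta\sin^2\theta}\,g(T+\Omega\Phi,T+\Omega\Phi).
\end{equation}
As a function of $\omega$, $Q_\omega$ is a concave quadratic polynomial:
\begin{equation}\label{eq:dQ}
\partial_\omega Q_\omega=-2w(\omega-m\Omega_0),\qquad w=\frac{(r^2+a^2)^2}\Delta-a^2\sin^2\theta,\qquad \Omega_0=\frac{2Mar}{w\Delta}\in(0,\Omega_H).
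\end{equation}
The weight $w$ is comparable to $(r^2+a^2)^2/\Delta$, and $Q_\omega-m^2/\sin^2\theta=O\big((m^2+|\omega|^2)w\big)$.

If $0\le\Omega\le\Omega_H$, then $a\Omega\le\frac12$, so on each sphere $Q_{m\Omega}$ is smallest at the equator. Hence $T$ is causal on the whole sphere of radius $r$ exactly when $\Delta\ge a^2$, that is, when $r\ge2M$. Similarly, $K$ is causal on the whole sphere exactly when $a(r^2-r_+^2)\le r_+^2\sqrt\Delta$. Squaring, and using $a^2=r_+r_-$, we rewrite this as $r^2+r_+r\le2Mr_+^2/r_-$, that is, $r\le r_L$.

\subsection{Separation of the wave equation}

For real $\omega$, the angular operator
\[
\mathcal A_\omega=-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\Big(\frac m{\sin\theta}-a\omega\sin\theta\Big)^2
\]
has simple eigenvalues $\lambda_m<\lambda_{m+1}<\cdots$ and real orthonormal eigenfunctions $S_l$, $l\ge m$. Each pair $(\lambda_l,S_l)$ extends holomorphically to nearby complex $\omega$. The product $u=R(r)S_l(\theta)$ solves $P_\omega u=0$ when
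\begin{equation}\label{eq:ode}
\ddot R+qR=0,\qquad q=k^2-\lambda\Delta,
\end{equation}
with $\lambda=\lambda_l$.

Let $\sigma'=k/\Delta$. Suppose that $\Im\omega\ge0$ and $\omega\ne0$, and exclude $\omega=m\Omega_H$ if $a=M$. By the standard theory of singular points, \eqref{eq:ode} has unique solutions $R^\pm$ such that $e^{i\sigma}R^-$ is smooth up to $r=r_+$ and $re^{-i\sigma}R^+$ is smooth in $1/r$ up to $r=\infty$, both with limit $1$. They depend continuously on $(\omega,\lambda)$. For $\Im\omega>0$, they span the solutions which decay at the respective ends. We write $z^\pm=\dot R^\pm/R^\pm$.

\subsection{Mode solutions and the superradiant frequency regime}

For $D\subset\Sigma$, let $H(D)$ be the Hilbert space with squared norm $\int_D|\nabla u|^2+(m^2/\sin^2\theta+w)|u|^2$. Functions which vanish near $r=r_+$ and $r=\infty$ are dense in it. All our equations agree with $\square_g\psi=0$ outside a compact subset of $\Sigma$.

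\begin{defn}
A smooth non-zero solution of the form \eqref{eq:ansatz} is an \emph{exponentially growing mode} if $\Im\omega>0$ and $u\in H(\Sigma)$. It is a \emph{real mode} if $\omega\in\R\setminus\{0\}$ and $u$ is \emph{outgoing}, which means that $u=\sum_lc_l^+R_l^+S_l$ for large $r$ and $u=\sum_lc_l^-R_l^-S_l$ near $r_+$. A mode has \emph{parameters} $(\omega,m,l)$ if $u=R(r)S_l(\theta)$.
\end{defn}

These are the usual outgoing conditions of \cite{SR2,Mo}. For real $\omega$ and $\lambda$, the quantity $\Im(\bar R\dot R)$ is constant. It is a positive multiple of $\omega$ for $R^+$, and of $m\Omega_H-\omega$ for $R^-$. For a real mode, $\Im\int\bar u\dot u\sin\theta\,d\theta$ has the same value at the two ends. So unless
\begin{equation}\label{eq:sup}
0<\omega<m\Omega_H,
\end{equation}
all the $c_l^+$ vanish, and $u=0$ by unique continuation.

We call the frequencies \eqref{eq:sup} \emph{superradiant}. For them we rescale $R^\pm$ so that
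\begin{equation}\label{eq:norm}
\Im(\overline{R^\pm}\dot R^\pm)=1,\qquad\text{and thus}\qquad \Im z^\pm=|R^\pm|^{-2}>0.
\end{equation}
They also satisfy
\begin{equation}\label{eq:lambda}
(m-a\omega)^2<\lambda_m\le(m-a\omega)^2+m.
\end{equation}
The lower bound is the minimum of the angular potential, and the upper bound comes from the test function $\sin^m\theta$.

\section{Proof of Theorem 1}\label{sec:1}

\subsection{Detailed statement and sketch of the proof of Theorem 1}

\begin{thm}{1}[detailed version]
Let $0<a\le M$, and let $I=(r_1,r_2)\subset(r_+,\infty)$.
\begin{enumerate}
\item[(a)] Let $0<\omega_R<m\Omega_H$ and $l\ge m$. Suppose that some non-zero real solution of \eqref{eq:ode} with parameters $(\omega_R,m,l)$ has two zeros in $I$. Then, for every sufficiently small $\omega_I\ge0$, there is a non-negative $W\in C_c^\infty(I)$ such that \eqref{eq:V} with $V=W(r)/\rho^2$ has a mode with parameters $(\omega_R+i\omega_I,m,l)$.
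\item[(b)] If $r_1<2M$ or $r_2>r_L$, there is an $\Omega\in(0,\Omega_H)$ such that the hypothesis of (a) holds for $(m\Omega,m,m)$ for all large $m$.
\item[(c)] Suppose that $2M<r_L$, and let $\mathcal S_*=\{2M\le r\le r_L\}$. Let $\tilde g$ be a smooth Lorentzian metric, invariant under $T$ and $\Phi$ and equal to $g$ outside $\mathcal S_*$. Assume that on $\mathcal S_*$ the fields $T$ and $K$ are causal and $dt$ is timelike for $\tilde g$. Let $V$ be admissible and supported in $\mathcal S_*$. Then $\square_{\tilde g}\psi-V\psi=0$ has no real or exponentially growing modes.
\end{enumerate}
\end{thm}

The short version follows at once. Note that, for any superradiant parameters, the hypothesis of (a) holds for $I=(r_0,r_0+C)$ with $C>\pi/\omega_R$ and $r_0$ large. This is the setting of \cite{Mo}.

\paragraph{Sketch of the proof.} For (a), a narrow bump in the potential adds a positive number to $\dot R/R$. We find a point at which this turns $z^-$ into $z^+$. For (c), we integrate the Lagrangian of a mode over $\mathcal S_*$ and over the two components of its complement. At real superradiant frequencies, all three terms have non-negative real part. The maximum principle in $\omega$ then extends a suitable form of this sign to the upper half plane.

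\subsection{The main lemmas}

\begin{lem}\label{lem:sign}
Let $0<\omega<m\Omega_H$ and $\lambda>0$. Then $q$ has exactly two zeros $s_-<s_+$ in $(r_+,\infty)$, and it is negative precisely between them. Moreover,
\begin{equation}\label{eq:sign}
\Re z^->0\ \text{ on }(s_-,s_+],\qquad \Re z^+<0\ \text{ on }[s_-,s_+),
\end{equation}
and
\begin{equation}\label{eq:wkb}
|z^\pm-i\sqrt q|\le\frac{|\dot q|}{2q}\qquad\text{for }\pm(r-s_\pm)>0.
\end{equation}
\end{lem}

\begin{proof}
We can write $k=\omega(r^2-r_c^2)$ with $r_c>r_+$. On $(r_+,r_c)$ we have $k<0<\dot k$, so
\[
\dot q=2k\dot k-\lambda\dot\Delta<2k\dot k<0.
\]
Since $q(r_+)>0>q(r_c)$, there is exactly one zero $s_-$ in this interval. On $(r_c,\infty)$ we have $q=\Delta(h^{-2}-\lambda)$, where
\[
h=\frac{\sqrt\Delta}k=\frac1{\omega(r+r_c)}\Big(1+\frac{r_c-r_+}{r-r_c}\Big)^{1/2}\Big(1+\frac{r_c-r_-}{r-r_c}\Big)^{1/2}.
\]
Each factor is decreasing and log-convex in $r$, and $h$ goes from $\infty$ to $0$. So there is exactly one zero $s_+$, and $\dot q>0$ on $[s_+,\infty)$.

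We claim that
\begin{equation}\label{eq:frankl}
3\dot q^2-2q\ddot q\ge0\qquad\text{wherever }q>0.
\end{equation}
For $r<s_-$, we have $k\ddot k<0<\ddot\Delta$, so $\ddot q\le2\dot k^2$. Thus $2q\ddot q\le4k^2\dot k^2\le\dot q^2$. For $r>s_+$, write $q^{-1/2}=\Delta^{-1/2}E$ with $E=h(1-\lambda h^2)^{-1/2}$. This is a power series in $h$ with non-negative coefficients, so $E''\ge0$. A direct computation gives
\[
\frac{3\dot q^2-2q\ddot q}{4q^{5/2}}=\frac{d^2}{dy^2}\big(\Delta^{-1/2}E\big)=(M^2-a^2)\Delta^{-1/2}E+\Delta^{3/2}E''\ge0,
\]
which proves the claim.

Let $R$ solve \eqref{eq:ode}. Where $q>0$, put $p=\sqrt q$ and $D=\dot R-ipR$, so that $\dot D=-ipD-i\dot pR$. Then
\[
\frac d{dy}|D|^2=2\dot p\,\Im(\bar DR),\qquad \frac d{dy}\Re(\bar R\dot R)=|D|^2-2p\,\Im(\bar DR).
\]
Since $p/\dot p=2q/\dot q$, the current
\[
\mathcal J=\Re(\bar R\dot R)+\frac{2q}{\dot q}|D|^2\qquad\text{satisfies}\qquad \dot{\mathcal J}=\frac{3\dot q^2-2q\ddot q}{\dot q^2}|D|^2\ge0.
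\]

Take $R=R^-$ and let $r\to r_+$. Then $z^-=i|k|+O(\Delta)$ and $p=|k|+O(\Delta)$. Also $q/\dot q=O(\Delta^{-1})$, because $q'(r_+)<0$. Hence $\mathcal J\to0$, and so $\mathcal J\ge0$ on $(r_+,s_-)$.

Take $R=R^+$ and let $r\to\infty$. Then $R=O(r^{-1})$, $z^+=ik+O(r)$, $p=k+O(1)$ and $q/\dot q=O(r^{-1})$. Hence $\mathcal J\to0$, and so $\mathcal J\le0$ on $(s_+,\infty)$.

In both cases, this says that
\[
\frac{2q}{|\dot q|}|z^\pm-ip|^2\le\mp\Re z^\pm\le|z^\pm-ip|.
\]
This gives \eqref{eq:wkb}, and $\mp\Re z^\pm(s_\pm)\ge0$. Finally, on $(s_-,s_+)$ the function $\Re(\bar R\dot R)$ has derivative $|\dot R|^2-q|R|^2>0$. This gives \eqref{eq:sign}.
\end{proof}

For the next lemma, suppose that $2M<r_L$, and let $D^+=\{r>r_L\}$ and $D^-=\{r_+<r<2M\}$. For superradiant $\omega$, \eqref{eq:Qg} and concavity give $Q_\omega\ge0$ on $\mathcal S_*$. At the equator this reads $k^2/\Delta\le(m-a\omega)^2$. Therefore
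\begin{equation}\label{eq:inside}
[2M,r_L]\subset(s_-,s_+)\qquad\text{whenever }\lambda>(m-a\omega)^2.
\end{equation}
For $\Im\omega>0$, define $\zeta=\sqrt\omega\,\sqrt{\omega-m\Omega_H}$, using the principal branches.

\begin{lem}\label{lem:herglotz}
Let $\Im\omega>0$, and let $u\in H(D^\pm)$ solve $P_\omega u=0$. Then $L^\pm=\int_{D^\pm}|\nabla u|^2+Q_\omega|u|^2$ satisfies $\Im(L^\pm/\zeta)\le0$. If $u$ vanishes on the boundary sphere of $D^\pm$, then $u=0$.
\end{lem}

\begin{proof}
Put $\omega_+=0$ and $\omega_-=m\Omega_H$. By \eqref{eq:Qg}, $Q_{\omega_\pm}\ge0$ on $D^\pm$. Let $\mathfrak q_\omega(v)=\int_{D^\pm}|\nabla v|^2+Q_\omega|v|^2$. By \eqref{eq:dQ},
\[
-\Im\frac{\mathfrak q_\omega(v)}{\omega-\omega_\pm}=\Im\omega\,\Big(\frac{\mathfrak q_{\omega_\pm}(v)}{|\omega-\omega_\pm|^2}+\int w|v|^2\Big)\ge c_{\omega,m}\|v\|_{H(D^\pm)}^2.
\]
By the Lax--Milgram lemma, the Dirichlet problem in $D^\pm$ is uniquely solvable for all $\Im\omega>0$. This proves the last assertion. We now fix a non-zero boundary value $h$, and regard $L^\pm$ as a function of $\omega$.

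Let $E_n$ be the span of the first $n$ associated Legendre functions of order $m$. Solve the same variational problem among $E_n$-valued functions of $r$, with the projection of $h$ as boundary value, and call the resulting value $L_n(\omega)$. By coercivity, $L_n(\omega)\to L^\pm(\omega)$ for each $\omega$. So it suffices to treat $L_n$, with $n$ large. This function is holomorphic, since in the form $\mathfrak q_\omega$ we may replace the conjugated factor by any fixed extension of its boundary value. Also
\[
\alpha(\omega):=\arg\frac{L_n(\omega)}{\omega-\omega_\pm}\in(-\pi,0).
\]
Thus $\vartheta=\alpha+\arg(\omega-\omega_\pm)-\arg\zeta$ is a bounded harmonic function, and it is an argument of $L_n/\zeta$. We show that its limit values on $\R\setminus\{0,m\Omega_H\}$ lie in $[-\pi,0]$. The maximum principle for bounded harmonic functions then gives $-\pi\le\vartheta\le0$, as required.

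At real points outside $[0,m\Omega_H]$, this is clear, because $\vartheta-\alpha\to0$. Let $\omega_0\in(0,m\Omega_H)$. The truncated problem is \eqref{eq:ode} with $\lambda$ replaced by the compression of $\mathcal A_\omega$ to $E_n$. This matrix is polynomial in $\omega$ and Hermitian for real $\omega$. By Rellich's theorem \cite[Chapter II, \S6]{Ka}, it can be diagonalised holomorphically near $\omega_0$. By \eqref{eq:lambda}, its eigenvalues at $\omega_0$ exceed $(m-a\omega_0)^2$. Each component of the solution is a multiple of the corresponding $R^\pm$. Integrating by parts, we find
\[
\lim_{\omega\to\omega_0}L_n(\omega)=\mp\sum_jz_j^\pm|h_j|^2.
\]
Here the $h_j$ are the coefficients of the boundary value in an orthonormal eigenbasis, and $z_j^\pm$ is evaluated on the boundary sphere. By \eqref{eq:sign} and \eqref{eq:inside}, this limit has positive real part. For $D^+$, it follows that $\lim\alpha\in(-\frac\pi2,0]$, while $\vartheta-\alpha\to-\frac\pi2$. For $D^-$, it follows that $\lim\alpha\in[-\pi,-\frac\pi2)$, while $\vartheta-\alpha\to\frac\pi2$. In both cases $\lim\vartheta\in[-\pi,0]$.
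\end{proof}

\subsection{Proof of parts (a) and (b)}

We first work at the real frequency $\omega_R$. Let $e_1,e_2$ be real solutions of \eqref{eq:ode} with Wronskian $1$. By \eqref{eq:norm}, $|R^-|^2$ and $|R^+|^2$ are positive definite quadratic forms in $(e_1,e_2)$ with determinant $1$. By \eqref{eq:sign}, they are distinct. Their difference is therefore indefinite, so
\[
d:=|R^-|^2-|R^+|^2=f_1f_2
\]
for two linearly independent real solutions $f_1,f_2$. Label these so that the constant $\dot f_1f_2-f_1\dot f_2$ is negative. By Sturm's separation theorem, $f_1$ has a zero $s_0\in I$. There $d=0$ and $\dot d<0$. Hence $\Im z^+(s_0)=\Im z^-(s_0)$, and
\[
c_0:=z^+(s_0)-z^-(s_0)=-\frac{\dot d(s_0)}{2|R^+(s_0)|^2}>0.
\]
Thus $G_0(s,c)=z^-(s)+c-z^+(s)$ vanishes at $(s_0,c_0)$. As a zero of a map $\R^2\to\C$, this point is non-degenerate, since $\partial_cG_0=1$ and $\partial_s\Im G_0=-d'/|R^+|^4\ne0$ there.

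Fix a non-negative $\eta\in C_c^\infty(\R)$ with $\int\eta=1$, and put $W=c\eps^{-1}\eta((r-s)/\eps)$. Let $\omega=\omega_R+i\omega_I$. Let $R$ solve $\ddot R+(q-\Delta W)R=0$, with $R=R^-$ to the left of the support of $W$. To the right of the support, the Wronskian of $R$ and $R^+$ is constant, and
\[
G(s,c):=\frac{\dot RR^+-R\dot R^+}{R^-(s)R^+(s)}=z^-(s)-z^+(s)+\frac{\int WRR^+\,dr}{R^-(s)R^+(s)}.
\]
As $(\eps,\omega_I)\to0$, $G$ converges to $G_0$ uniformly near $(s_0,c_0)$. By the stability of the Brouwer degree, $G$ has a zero near $(s_0,c_0)$ for all small $\eps$ and $\omega_I$. Then $RS_l$ is the required mode. This proves (a).

Under the assumption of (b), $T$ or $K$ is spacelike at an equatorial point with radius in $I$. So is $T+\Omega\Phi$, for some $\Omega\in(0,\Omega_H)$. By \eqref{eq:Qg}, for $\omega=m\Omega$ we have $k^2/\Delta-(m-a\omega)^2\ge cm^2$ on a fixed subinterval of $I$. By \eqref{eq:lambda}, $q\ge cm^2$ there when $l=m$ and $m$ is large. Sturm's comparison theorem now gives (b).\qed

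\subsection{Proof of part (c)}

Off the axis, $T$ and $K$ are linearly independent causal vectors on $\mathcal S_*$, so they span a timelike plane. The reduced equation for $u(r,\theta)$ is therefore elliptic, and unique continuation applies to it.

Suppose that \eqref{eq:ansatz} is a mode. For real $x$, let $\xi_x=du+i(m\,d\varphi-x\,dt)u$, and set
\[
\mathfrak p(x)=\int_{\mathcal S_*}\big(\tilde g^{-1}(\xi_x,\bar\xi_x)+V|u|^2\big)\sqrt{-\det\tilde g}\,dr\,d\theta.
\]
This is a real quadratic polynomial in $x$, which we extend to $\C$. Its leading coefficient is negative, because $dt$ is timelike and $u\not\equiv0$ in $\mathcal S_*$. A real covector which annihilates a causal vector is spacelike or null. Since $\xi_0(T)=0$ and $\xi_{m\Omega_H}(K)=0$, we have $\mathfrak p(0)\ge0$ and $\mathfrak p(m\Omega_H)\ge0$. Hence
\begin{equation}\label{eq:roots}
\mathfrak p(x)=-A(x-x_1)(x-x_2),\qquad A>0,\qquad x_1\le0\le m\Omega_H\le x_2.
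\end{equation}
Multiply the equation by $e^{i\omega t-im\varphi}\bar u$, and integrate by parts over $\mathcal S_*$. This gives
\begin{equation}\label{eq:id}
\mathfrak p(\omega)+L^++L^-=0,\qquad L^+=-\int_{r=r_L}\bar u\dot u\sin\theta\,d\theta,\qquad L^-=\int_{r=2M}\bar u\dot u\sin\theta\,d\theta.
\end{equation}

Suppose that $\omega$ is real. Then it is superradiant, and $\mathfrak p(\omega)\ge0$. Expand $u$ in the $S_l$ on the two spheres, and use \eqref{eq:sign}, \eqref{eq:inside} and \eqref{eq:lambda}. We get $\Re L^-\ge0$, and $\Re L^+>0$ unless all the $c_l^+$ vanish. So \eqref{eq:id} forces $u=0$ for $r>r_L$, and then $u\equiv0$. This is a contradiction.

Suppose that $\Im\omega>0$. Then $L^\pm$ are the quantities in Lemma \ref{lem:herglotz}. The angle $\theta_x=\arg(\omega-x)\in(0,\pi)$ increases with $x\in\R$. By \eqref{eq:roots},
\[
\arg\frac{-\mathfrak p(\omega)}\zeta=\theta_{x_1}+\theta_{x_2}-\frac{\theta_0+\theta_{m\Omega_H}}2\in[\theta_{x_1},\theta_{x_2}]\subset(0,\pi).
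\]
Thus $\Im(\mathfrak p(\omega)/\zeta)<0$. Together with Lemma \ref{lem:herglotz}, this contradicts \eqref{eq:id}.\qed

\section{Proof of Theorem 2}\label{sec:2}

\begin{thm}{2}[detailed version]
Let $0<a\le M$, $0<\omega_R<m\Omega_H$ and $l\ge m$. Let $q$ correspond to the parameters $(\omega_R,m,l)$, and let $I\subset(r_+,\infty)$ be an open interval.

If $q>0$ somewhere in $I$, then for every sufficiently small $\omega_I\ge0$ there is a $\Xi(r)>0$, with $\Xi-1\in C_c^\infty(I)$, such that $\square_{\Xi g}\psi=0$ has a mode with parameters $(\omega_R+i\omega_I,m,l)$. If $q\le0$ on $I$, then no such $\Xi$ gives a mode with parameters $(\omega_R,m,l)$.
\end{thm}

The short version follows from this statement, together with parts (b) and (c) of Theorem 1. Every $\omega_R>0$ is superradiant for large $m$, and $q>0$ for large $r$. So every non-zero real frequency can be realised.

\begin{proof}
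Since $\square_{\Xi g}\psi=\Xi^{-2}\nabla^\mu(\Xi\nabla_\mu\psi)$, the equation separates. The angular equation is unchanged, and the radial equation becomes
\begin{equation}\label{eq:sys}
\dot R=\Xi^{-1}\Pi,\qquad\dot\Pi=-\Xi qR.
\end{equation}

Suppose that $q\le0$ on $I$, so that $I\subset(s_-,s_+)$. For a non-zero solution, $\Re(\bar R\Pi)$ is strictly increasing on $[s_-,s_+]$. For a mode, Lemma \ref{lem:sign} shows that it is non-negative at $s_-$ and non-positive at $s_+$. This is impossible.

Now let $q(s)>0$ with $s\in I$, and work at the frequency $\omega_R$. Consider a layer of $y$-length $\eps$, at distance $O(\eps)$ from $s$. For $c>0$, take $\Xi=c/(\eps q(s))$ or $\Xi=\eps/c$ on the layer. As $\eps\to0$, the transfer matrix of \eqref{eq:sys} across it converges, respectively, to
\[
\mathsf A_c=\begin{pmatrix}1&0\\-c&1\end{pmatrix}\qquad\text{or}\qquad\mathsf B_c=\begin{pmatrix}1&c\\0&1\end{pmatrix}.
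\]
The product $\mathsf A_c\mathsf B_{1/c}$ has trace $1$, and so it has order $6$. The semigroup generated by these matrices therefore contains their inverses, and it equals $SL_2(\R)$. It acts transitively on the upper half plane of the variable $z=\Pi/R$. The generators act by $z\mapsto z-c$ and $z\mapsto z/(1+cz)$.

Let $z_*=1+i$. Choose finite products $\mathsf M_1,\mathsf M_2$ of generators such that $\mathsf B_1\mathsf M_1z^-(s)=z_*$ and $\mathsf M_2\mathsf A_1z_*=z^+(s)$. Then
\[
G_0(c_1,c_2)=\mathsf M_2\mathsf A_{c_1}\mathsf B_{c_2}\mathsf M_1z^-(s)-z^+(s)
\]
vanishes at $(1,1)$. Its partial derivatives there are $1$ and $z_*^2=2i$, times a common non-zero factor. So this zero is non-degenerate.

Realise the product by consecutive layers, with $\Xi=1$ elsewhere. Let $G(c_1,c_2)$ be the value of $\Pi/R-z^+$ at a fixed point just to the right of $s$ and of the layers, where $R=R^-$ to their left. First take this point close to $s$, and then take $\eps$ small. Then $G$ is uniformly close to $G_0$ near $(1,1)$. With $\eps$ fixed, the transfer matrix depends continuously on $(\Xi,\Xi^{-1})\in L^1_{loc}\times L^1_{loc}$ and on $\omega$. So $G$ remains close to $G_0$ if we mollify $\log\Xi$ slightly and replace $\omega_R$ by $\omega_R+i\omega_I$. By the stability of the degree, $G$ has a zero, which gives the mode.
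\end{proof}

\section{Proof of Theorem 3}\label{sec:3}

Throughout this section, $0<a<M$ and $m\ge1$.

For part 1, we build a resonant cavity inside a small disc $B$ of the $(r,\theta)$ plane, and surround it by a thin, high wall. The cavity mode leaks through the wall with a real profile $h$. It grows if the net flux radiated by $h$ has the right sign. We show that either sign can be achieved by a profile with $O(m)$ sign changes. There is room in $B$ for a cavity mode with that many nodal domains, since the wavelength is of order $1/m$.

\subsection{The resolvent operator}

We use the decay theorem of Dafermos, Rodnianski and Shlapentokh-Rothman \cite[Corollary 3.1]{DRSR}. Solutions of $\square_g\psi=0$ with smooth, compactly supported data have bounded energy. On compact subsets of $\Sigma$, they are $O(t^{-3/2+\delta})$ for each $\delta>0$, with a constant controlled by finitely many derivatives of the data.

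Let $\cR(\omega)F$ be the Laplace transform of the solution with data $(0,F/w)$; compare \cite[Section 7.1]{Mo}. For $\Im\omega\ge0$, it satisfies $P_\omega\cR(\omega)F=F$. If $F$ is supported in a compact set $E$, then
\begin{equation}\label{eq:res}
\|\cR(\omega)F\|_{L^2(E)}\le C_E\|e^{im\varphi}F\|_{H^N},
\end{equation}
with $C_E$ and $N$ independent of $\omega$ and $m$. In the corresponding operator norm, $\cR(\omega)$ is continuous for $\Im\omega\ge0$ and holomorphic for $\Im\omega>0$. For fixed $m$, $P_\omega$ is elliptic. A parametrix therefore extends $\cR(\omega)$ to an operator $H^{-1}_{comp}\to H^1_{loc}$ with the same properties.

For $\Im\omega>0$, $\cR(\omega)F$ is the unique solution of finite energy. For superradiant $\omega$, it is the unique outgoing solution, as one sees by projecting onto $S_l$ and passing to the limit. In the latter case, it acts on the $S_l$ component with the kernel
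\[
G_l(r,\tilde r)=\frac{R_l^-(\min(r,\tilde r))\,R_l^+(\max(r,\tilde r))}{\cW_l},\qquad \cW_l=R_l^-R_l^+(z_l^--z_l^+).
\]
The Wronskian $\cW_l$ is constant, and it is non-zero by \eqref{eq:sign}.

\subsection{The exterior problem}

Assume the hypothesis of part 1. By \eqref{eq:Qg}, there are a disc $B$ off the axis, with $\overline B\subset\cU$, and an open interval of $\Omega\in(0,\Omega_H)$, such that
\begin{equation}\label{eq:allowed}
Q_{m\Omega}\le-cm^2\quad\text{on }\overline B.
\end{equation}
At each point, the concave polynomial $\omega\mapsto Q_\omega$ is positive where $k=0$. So $\partial_\omega Q_\omega|_{\omega=m\Omega}$ does not vanish on $\overline B$. Let $\varsigma\in\{\pm1\}$ be its sign.

Let $\gamma$ denote restriction to $\partial B$, and let $\mathsf S(\omega)=\gamma\cR(\omega)\gamma^*:H^{-1/2}(\partial B)\to H^{1/2}(\partial B)$. Since $\Re Q_{i\tau}=Q_0+w\tau^2$, the form of $P_{i\tau}$ is coercive on $H(\Sigma)$ for large $\tau$. Hence $\mathsf S(i\tau)$ is invertible. By elliptic regularity, $\mathsf S(\omega)-\mathsf S(i\tau)$ is compact. So $\mathsf S(\omega)$ is invertible outside a discrete subset of $\{\Im\omega>0\}$.

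Near a real point, invertibility is equivalent to the non-vanishing of a finite determinant. This determinant is holomorphic for $\Im\omega>0$, continuous up to $\R$, and not identically zero. By Schwarz reflection, it cannot vanish on an interval. Thus $\mathsf S$ is invertible on a dense open subset of $\R$. By Baire's theorem, we can fix $\Omega$ so that \eqref{eq:allowed} holds and $\mathsf S(m\Omega)$ is invertible for every $m\ge1$. We put $\omega_0=m\Omega$.

Let $\omega$ be near $\omega_0$, with $\Im\omega\ge0$. Each $h\in H^{1/2}(\partial B)$ extends to the solution $v=\cR\gamma^*\mathsf S^{-1}h$ of $P_\omega v=0$ outside $B$, which is outgoing or of finite energy. This extension is unique. Indeed, an exterior solution with zero trace, extended by zero, has the form $\cR\gamma^*\mu$ with $\mathsf S\mu=0$. Define $\Lambda_\omega h=-\partial_nv$. This operator is continuous in $\omega$, and holomorphic for $\Im\omega>0$.

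Let $\Lambda_*$ be the corresponding operator for $-\operatorname{div}\nabla$ in a collar outside $B$, with zero data on the outer boundary. It is real, symmetric and non-negative. By $H^2$ regularity, for fixed $m$ and locally uniformly in $\omega$,
\begin{equation}\label{eq:lower}
\|(\Lambda_\omega-\Lambda_*)h\|_{L^2(\partial B)}\lesssim\|h\|_{H^{1/2}(\partial B)}.
\end{equation}

For real $\omega$, Green's formula and \eqref{eq:norm} show that $\Lambda_\omega$ is symmetric, and that the net flux is
\[
\cF_\omega(h):=-\Im\langle\Lambda_\omega h,\bar h\rangle=\Im\int_{\partial B}\bar v\,\partial_nv=\sum_l|c_l^+|^2-\sum_l|c_l^-|^2.
\]
By symmetry,
\begin{equation}\label{eq:split}
\cF_\omega(h)=\cF_\omega(\Re h)+\cF_\omega(\Im h).
\end{equation}

\subsection{The main lemmas}

In this subsection, $\omega=\omega_0$ and $m$ is large.

\begin{lem}\label{lem:bounds}
For every compact interval $J\subset(r_+,\infty)$ and all $l\ge m$,
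\[
\sup_J\frac{|R_l^\pm|}{|\cW_l|}+\sup_{J\times J}|G_l|+|\cW_m|\le e^{Cm}.
\]
\end{lem}

\begin{proof}
Suppose that $q\le-1$ on a fixed neighbourhood of a compact interval $J_0$. By \eqref{eq:sign}, $|R^-|$ increases and $|R^+|$ decreases there. By \eqref{eq:norm},
\[
\frac{d^2}{dy^2}|R^\pm|=-q|R^\pm|+|R^\pm|^{-3}\ge|R^\pm|^{-3}.
\]
Integrating twice gives $|R^\pm|\ge c$ on $J_0$. Also $x=\Re z^-$ is positive and satisfies $\dot x\ge1-x^2$, so $x\ge c$ on $J_0$. As $\Re z^+<0$, we get $|\cW_l|\ge c|R^-||R^+|$ on $J_0$. Using the monotonicity again, we conclude that
\begin{equation}\label{eq:J0}
\sup_{J_0}\frac{|R_l^\pm|}{|\cW_l|}+\sup_{J_0\times J_0}|G_l|\le C.
\end{equation}

If $\lambda_l\ge C_0m^2$ with $C_0$ large, we may take $J_0=J$. Otherwise $|q|\le Cm^2$ on compact sets. By interpolation and Gronwall's inequality, every solution then satisfies
\begin{equation}\label{eq:gron}
\sup_J(|R|+|\dot R|)\le e^{Cm}\|R\|_{L^2(J_1)}
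\end{equation}
for any fixed interval $J_1$. By \eqref{eq:lambda}, \eqref{eq:J0} holds for a small fixed interval $J_0$ about the zero of $k$. Apply \eqref{eq:gron} to $R^-$ on the left half of $J_0$, and to $R^+$ on the right half. This gives the first two bounds.

Finally, let $l=m$. At a fixed large radius, $q$ is comparable to $m^2$ and $|\dot q|\le Cm^2$. There \eqref{eq:wkb} gives $z^+=i\sqrt q+O(1)$. By \eqref{eq:norm}, $|R^+|+|\dot R^+|\le Cm^{1/2}$. The same holds for $R^-$ at a fixed radius near $r_+$. Gronwall's inequality now bounds $\cW_m$.
\end{proof}

\begin{lem}\label{lem:profile}
There is a smooth real function $h$ on $\partial B$, with at most $Cm$ zeros, such that $\varsigma\cF_{\omega_0}(h)>0$.
\end{lem}

\begin{proof}
We use the standard device of adding a variable. Write $Q_{m\Omega}=m^2/\sin^2\theta+m^2\tilde Q$. The function $\tilde Q$ is analytic on $\Sigma$ and independent of $m$, and $\tilde Q\le-a\Omega(2-a\Omega)<0$. If $P_{\omega_0}\Psi=0$, then $U=e^{mx+im\varphi}\Psi$ satisfies
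\[
\big(-\partial_r\Delta\partial_r-\Delta_{\mathbb S^2}+\tilde Q\,\partial_x^2\big)U=0.
\]
This equation is elliptic, and its coefficients are analytic and independent of $m$. We apply two classical facts to $U$.

The first is propagation of smallness \cite{ARRV}. Let $B'\Subset B$ be a disc, and let $J\Subset J'$ be intervals, with $J$ containing the radial projection of $B$. Then, for some $\alpha\in(0,1)$,
\begin{equation}\label{eq:three}
\|\Psi\|_{L^2(J\times\mathbb S^2)}\le e^{Cm}\|\Psi\|_{L^2(B')}^\alpha\|\Psi\|_{L^2(J'\times\mathbb S^2)}^{1-\alpha}.
\end{equation}
The second is interior analyticity \cite{MN}. A solution in a fixed neighbourhood of $\partial B$ extends holomorphically to a fixed complex neighbourhood of $\partial B$, where it is bounded by $e^{Cm}$ times its $L^2$ norm.

Let $\varsigma=1$; for $\varsigma=-1$, exchange the signs $\pm$ in what follows. For $F\in L^2(B')$, the coefficients of $v=\cR(\omega_0)F$ are
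\[
c_l^\pm=\int F\Psi_l^\pm,\qquad\Psi_l^\pm=R_l^\mp S_l/\cW_l.
\]
Consider the solutions $\Psi=\Psi_m^+-\sum_lb_l\Psi_l^-$ with $\|b\|_{\ell^2}\le1$. By Lemma \ref{lem:bounds} and orthogonality, $\|\Psi\|_{L^2(J'\times\mathbb S^2)}\le e^{Cm}$. The $S_m$ component of $\Psi$ is $(R_m^--b_mR_m^+)/\cW_m$. Its Wronskian with $R_m^+/\cW_m$ has modulus $|\cW_m|^{-1}$. So Lemma \ref{lem:bounds} and \eqref{eq:gron} give $\|\Psi\|_{L^2(J\times\mathbb S^2)}\ge e^{-Cm}$. By \eqref{eq:three},
\[
\|\Psi\|_{L^2(B')}\ge\delta:=e^{-Cm},
\]
uniformly in $b$.

These functions $\Psi$ form a convex set. By the Hahn--Banach theorem, there is an $F$ with $\|F\|_{L^2(B')}=1$ and $\Re\int F\Psi\ge\delta$ for all $b$. Optimising in $b$, we get $|c_m^+|\ge\delta+\|c^-\|_{\ell^2}$. Hence $\cF_{\omega_0}(\gamma v)\ge\delta^2$.

By Lemma \ref{lem:bounds}, $v$ is bounded by $e^{Cm}$ in $L^2$ on compact sets. Thus $|\partial_nv|\le e^{Cm}$ on $\partial B$, and the lower bound on the flux gives $\max_{\partial B}|v|\ge e^{-Cm}$. Multiply $v$ by a constant of modulus one, so that $\Re v=\Im v$ at a point where this maximum is attained. Each of $\Re v$ and $\Im v$ is then at least $e^{-Cm}$ in modulus at that point. Each also has a holomorphic extension bounded by $e^{Cm}$. By Jensen's formula, each has at most $Cm$ zeros on $\partial B$. By \eqref{eq:split}, one of the two has positive flux.
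\end{proof}

\begin{lem}\label{lem:cavity}
There are a bounded function $V_0\ge0$ on $B$, a smooth function $\beta>0$ on $\partial B$, and a real $\phi\in H^2(B)\cap H_0^1(B)$, such that $\phi$ spans the Dirichlet kernel of $P_{\omega_0}+V_0$ and
\[
\varsigma\cF_{\omega_0}(-\partial_n\phi/\beta)>0.
\]
\end{lem}

\begin{proof}
Let $h$ be as in Lemma \ref{lem:profile}. Finite sets have zero $H^{1/2}$ capacity on $\partial B$. So we can cut off $h$ to obtain a smooth $\tilde h$ with $\varsigma\cF_{\omega_0}(\tilde h)>0$, supported in $n\le Cm$ disjoint closed arcs $\Gamma_j$. On $\Gamma_j$, the function $h$ has a fixed sign $\iota_j$.

The disc $B$ contains $n$ disjoint closed discs of radius $cm^{-1/2}$. Join them to the arcs, one at a time, by disjoint thin strips; the remaining part of $B$ stays connected at each step. This gives smooth domains $D_j\subset B$ with disjoint closures, such that $D_j$ contains the $j$-th disc and coincides with $B$ near $\Gamma_j$. By \eqref{eq:allowed}, the first Dirichlet eigenvalue $-t_j$ of $P_{\omega_0}$ on $D_j$ is at most $Cm-cm^2<0$. Let $\phi_j>0$ be a corresponding eigenfunction.

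Choose non-zero, non-negative $\chi_j\in C_c^\infty(D_j)$. Let $V_\kappa=t_j+\chi_j$ on $D_j$, and $V_\kappa=\kappa$ on the rest of $B$. As $\kappa\to\infty$, the Dirichlet realisation of $P_{\omega_0}+V_\kappa$ in $B$ converges, in the norm resolvent sense, to the direct sum of the Dirichlet realisations of $P_{\omega_0}+t_j+\chi_j$ in $D_j$. This limit is positive definite. So, for large $\kappa$, we can solve
\[
(P_{\omega_0}+V_\kappa)\phi=\sum_j\iota_j\chi_j\phi_j,\qquad\phi|_{\partial B}=0,
\]
and $\phi\to\iota_j\phi_j$ in $L^2(D_j)$. By elliptic regularity, the convergence is smooth near $\operatorname{supp}\chi_j$ and near $\Gamma_j$.

Set $V_0=V_\kappa-\sum_j\iota_j\chi_j\phi_j/\phi$. Then $(P_{\omega_0}+V_0)\phi=0$, and $V_0\to t_j>0$ uniformly on $D_j$. Thus $V_0>0$ for large $\kappa$. By Hopf's lemma, $-\partial_n\phi$ has the sign $\iota_j$ on $\Gamma_j$. Define
\[
\beta^{-1}=-\tilde h/\partial_n\phi+\delta,
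\]
where the quotient is taken to be zero off the arcs. Then $-\partial_n\phi/\beta=\tilde h-\delta\,\partial_n\phi$, which has the required flux for small $\delta>0$.

It remains to make the kernel one-dimensional. Take a non-zero $\chi\ge0$ in $C_c^\infty(D_1)$, supported where $\phi\ne0$. Replace $\phi$ by $e^{\tau\chi}\phi$, and replace $V_0$ by
\[
V_0+\tau\phi^{-2}\operatorname{div}(\phi^2\nabla\chi)+\tau^2|\nabla\chi|^2.
\]
For small $\tau>0$, this preserves the equation, the boundary data and the positivity of the potential. Let $\tilde\phi$ be a real element of the original kernel, and let $f=\tilde\phi/\phi$ near $\operatorname{supp}\chi$. Then $\operatorname{div}(\phi^2\nabla f)=0$. The first variation of the quadratic form at $\tilde\phi$ is therefore
\[
\int f^2\operatorname{div}(\phi^2\nabla\chi)=2\int\chi\phi^2|\nabla f|^2.
\]
By unique continuation, this is positive unless $\tilde\phi$ is a multiple of $\phi$. By first-order perturbation theory, all but one of the zero eigenvalues become positive.
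\end{proof}

\subsection{Proof of part 1}

We now fix $m$ large, and constants may depend on it. Let $V_0,\beta,\phi$ be as in Lemma \ref{lem:cavity}, with $\int\phi^2=1$. We first find a growing mode of $P_\omega+\mu$, where $\mu$ is the non-negative measure
\[
\mu=V_0\mathbf 1_B+\eps^{-1}\beta\,\delta_{\partial B}.
\]
Eliminating the exterior of $B$, we are led to the bilinear forms on $H^1(B)$
\begin{gather*}
\mathfrak b_0(u,v)=\int_B\big(\nabla u\cdot\nabla v+(Q_\omega+V_0)uv\big)+\langle\Lambda_\omega\gamma u,\gamma v\rangle,\\
\mathfrak b(u,v)=\mathfrak b_0(u,v)+\eps^{-1}\int_{\partial B}\beta uv.
\end{gather*}
We need $\Im\omega>0$ and $u\ne0$ with $\mathfrak b(u,\cdot)=0$. Let $X=\{u\in H^1(B):\int\phi u=0\}$, and let $\|u\|_\eps^2=\|u\|_{H^1(B)}^2+\eps^{-1}\|u\|_{L^2(\partial B)}^2$. Let $\mathcal D$ be a small closed half disc in $\{\Im\omega\ge0\}$, centred at $\omega_0$.

\emph{Step 1: Reduction to a scalar equation.} By \eqref{eq:lower}, for small $\eps$,
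\begin{equation}\label{eq:garding}
\Re\mathfrak b(u,\bar u)\ge c\|u\|_\eps^2-C\|u\|_{L^2(B)}^2.
\end{equation}
We claim that, for small $\mathcal D$ and $\eps$,
\begin{equation}\label{eq:inv}
\|u\|_\eps\le C\sup\{|\mathfrak b(u,v)|:v\in X,\ \|v\|_{H^1}\le1\}\qquad(u\in X,\ \omega\in\mathcal D).
\end{equation}
Otherwise there are $\omega_n\to\omega_0$, $\eps_n\to0$ and $u_n\in X$ with $\|u_n\|_{\eps_n}=1$, for which the supremum tends to zero. A weak limit $u$ lies in $H_0^1\cap X$, and it satisfies $(P_{\omega_0}+V_0)u\in\C\phi$. Pairing with $\phi$ gives $(P_{\omega_0}+V_0)u=0$, so $u=0$. Then $u_n\to0$ in $L^2(B)$, which contradicts \eqref{eq:garding}.

By \eqref{eq:inv} and the Fredholm alternative, there is a unique $u\in\phi+X$ with $\mathfrak b(u,\cdot)|_X=0$. The function $f_\eps(\omega)=\mathfrak b(u,\phi)$ is continuous on $\mathcal D$ and holomorphic in its interior. It suffices to find an interior zero.

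\emph{Step 2: Asymptotics.} For $\omega$ near $\omega_0$, there are a unique $\phi_\omega\in H^2\cap H_0^1\cap(\phi+X)$ and a unique $f_0(\omega)\in\C$ such that $(P_\omega+V_0)\phi_\omega=f_0(\omega)\phi$. Both are holomorphic in $\omega$. We have $f_0(\omega_0)=0$, and
\[
\partial_\omega f_0(\omega_0)=\int_B\phi^2\,\partial_\omega Q_\omega|_{\omega=\omega_0}
\]
has the sign $\varsigma$.

Let $h_\omega=-\partial_n\phi_\omega/\beta\in H^{1/2}(\partial B)$, and let $\eta_\omega\in X$ be a uniformly bounded extension of $h_\omega$. For $v\in X$, Green's formula gives
\[
\mathfrak b(\phi_\omega+\eps\eta_\omega,v)=\eps\,\mathfrak b_0(\eta_\omega,v).
\]
So \eqref{eq:inv} yields $u=\phi_\omega+\eps(\eta_\omega+e)$ with $\|e\|_\eps\le C$. Since $\gamma\phi=0$, it follows that
\begin{equation}\label{eq:as1}
f_\eps=f_0+O(\eps)\quad\text{on }\mathcal D.
\end{equation}

Now let $\omega$ be real. Since $\bar u-\phi\in X$, we have $f_\eps=\mathfrak b(u,\bar u)$. The trace $\gamma e$ is bounded in $H^{1/2}$, and it is $O(\eps^{1/2})$ in $L^2$. By \eqref{eq:lower} and the symmetry of $\Lambda_\omega$,
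\begin{equation}\label{eq:as2}
\Im f_\eps(\omega)=-\eps^2\cF_\omega(h_\omega+\gamma e)=-\eps^2\big(\cF_\omega(h_\omega)+O(\eps^{1/2})\big).
\end{equation}

\emph{Step 3: The argument principle.} Fix $\mathcal D$ small, and then take $\eps$ small. By \eqref{eq:as1}, $\varsigma f_\eps(\omega)/(\omega-\omega_0)$ has positive real part on the semicircle. By \eqref{eq:as2} and Lemma \ref{lem:cavity}, $\varsigma f_\eps$ lies in the open lower half plane on the diameter. Hence $f_\eps(\partial\mathcal D)$ winds once around the origin, and $f_\eps$ has an interior zero $\omega_1$.

\emph{Step 4: Smoothing.} Let $B_1$ be a disc with $B\Subset B_1\Subset\cU$. For $\Im\omega>0$, the operator $1+\cR(\omega)\mu$ on $H^1(B_1)$ is holomorphic in $\omega$, and it is a compact perturbation of the identity. It has a kernel at $\omega_1$. By coercivity, it is invertible at $\omega=i\tau$ for large $\tau$. Thus $\omega_1$ is an isolated point of non-invertibility.

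Let $\mu_\delta\ge0$ be a smooth mollification of $\mu$ at scale $\delta$. Multiplication by $\mu_\delta$ converges to multiplication by $\mu$ in the operator norm $H^1(B_1)\to H^{-1}_{comp}$. Indeed, the trace is bounded on $H^{3/4}$, and translations are norm continuous from $H^1$ to $H^{3/4}$. By the operator version of Rouch\'e's theorem \cite{GS}, $1+\cR(\omega)\mu_\delta$ has a kernel at some $\omega$ near $\omega_1$, for small $\delta$. This gives an exponentially growing mode of \eqref{eq:V} with $V=\mu_\delta/\rho^2$, which is admissible and supported in $\cU$.\qed

\subsection{Proof of part 2}

Let $(P_\omega+\rho^2V)u=0$ be a mode. We first claim that
\[
0\le\Re\omega\le m\Omega_H,\qquad|\omega|\le Cm.
\]
For real modes, this is \eqref{eq:sup}. For growing modes, $\int|\nabla u|^2+(Q_\omega+\rho^2V)|u|^2=0$. By \eqref{eq:dQ}, the imaginary part of this identity gives $\int w(\Re\omega-m\Omega_0)|u|^2=0$, which bounds $\Re\omega$. The real part then bounds $\Im\omega$, because
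\[
\Re Q_\omega=Q_{\Re\omega}+w(\Im\omega)^2\ge w\big((\Im\omega)^2-Cm^2\big).
\]

Choose invariant open sets $\cU\Subset\cU_1\Subset\cU_2\Subset\Sigma$ such that $T$ and $K$ are timelike on $\overline{\cU_2}$. By \eqref{eq:Qg} and concavity, $\Re Q_\omega\ge cm^2$ on $\cU_2$. Since $V\ge0$, we have Agmon's inequality
\[
cm^2\int\eta^2|u|^2\le\int|\nabla\eta|^2|u|^2
\]
for real, invariant $\eta\in C_c^\infty(\cU_2)$. Take $\eta=e^{\delta m\chi}-1$, where $\chi\in C_c^\infty(\cU_2)$ takes values in $[0,1]$ and equals $1$ on $\cU_1$. For a small fixed $\delta$, we have $|\nabla\eta|^2\le\frac c2m^2(\eta^2+1)$, and $\nabla\eta$ vanishes on $\cU_1$. Therefore
\[
\|u\|_{L^2(\cU_1)}\le(e^{\delta m}-1)^{-1}\|u\|_{L^2(\cU_2\setminus\cU_1)}.
\]

Let $\chi_1\in C_c^\infty(\cU_1)$ be invariant and equal to $1$ near $\overline{\cU}$. By uniqueness, $(1-\chi_1)u=\cR(\omega)F$, where $F=-[P_\omega,\chi_1]u$. The potential vanishes near the support of $F$. So interior elliptic estimates and \eqref{eq:res} give
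\[
\|u\|_{L^2(\cU_2\setminus\cU_1)}\le Cm^{N'}\|u\|_{L^2(\cU_1)},
\]
with $C$ and $N'$ independent of $V$, $\omega$ and $m$. For large $m$, the last two inequalities force $u=0$ on $\cU_1$. Then $F=0$, and so $u\equiv0$.\qed

\end{document}
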